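\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\In}{In}

\begin{document}

\title{A positive rule for Kac polynomials of quivers with a loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a quiver and let $d$ be a dimension vector whose support contains a vertex with a loop. We give a subtraction-free rule for the coefficients of the Kac polynomial $A_d(q)$, and we show that computing them is $\SP$-complete. The rest of the quiver is arbitrary, and $d$ may be divisible. The rule also applies to the refinement of $A_d(q)$ by partitions at the vertices with loops, and proves that this refinement has nonnegative coefficients. We obtain it by writing Hua's formula as a twisted trace on a quantum torus. The case of a support with no loops is not settled here.
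\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a finite quiver with vertex set $I$, and let $d\in\NN^I$. Kac \cite{Kac} showed that the number of isomorphism classes of absolutely indecomposable $d$-dimensional representations of $Q$ over $\mathbb F_q$ is a polynomial $A_d(q)=\sum_t a_{d,t}q^t$, and he conjectured that $a_{d,t}\ge 0$. This was proved for indivisible $d$ by Crawley-Boevey and Van den Bergh \cite{CBV}, for quivers with a loop at every vertex by Mozgovoy \cite{Moz}, and in general by Hausel, Letellier and Rodriguez-Villegas \cite{HLR}. These proofs are cohomological, and they leave open the problem of finding objects that the coefficients count. Following Pak \cite{Pak}, we take a solution to mean membership in $\SP$: the objects should have polynomial size and be recognizable in polynomial time.

Such objects are known in special cases. For $d=(1,\dots,1)$, the Kac polynomial is a specialization of the Tutte polynomial and counts spanning trees by external activity, see \cite{HS,AMR}. Gunnells, Letellier and Rodriguez-Villegas \cite{GLR} found sums of Tutte polynomials for certain supernova quivers. If every vertex has a loop, Mozgovoy's argument expresses $A_d(q)$ through Donaldson--Thomas invariants of a symmetric quiver, and the unlinking of \cite{EKL,JKLNS} reduces these to quivers with one vertex. That argument uses a refinement of Hua's formula \cite{Hua} studied by Rodriguez-Villegas \cite{RV}. The refinement has negative terms once there is a vertex without a loop \cite[Remark 5.4]{Moz}.

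Our main result, Theorem \ref{t:main}, shows that a single loop is enough. If the support of $d$ contains a vertex with a loop, then $a_{d,t}$ is in $\SP$, whatever the rest of the quiver and whatever the divisibility of $d$. We also prove that refining only at the vertices with loops gives nonnegative polynomials, which extends \cite[Theorem 5.1]{Moz}. The objects we count are labeled trees. The labels at their leaves range over Donaldson--Thomas invariants of quivers with one or two vertices. These numbers are computable in polynomial time, and we quote their nonnegativity from the literature.

The main tool is a twisted trace on a quantum torus, attached to a quiver of the kind used by Hernandez and Leclerc \cite{HL} for Kirillov--Reshetikhin modules. Hua's series is the trace of a product of quantum dilogarithms. Rotating this product cyclically moves the loop-free vertices away, and what remains is a factor of a scattering diagram. We show that its trace is the series of a symmetric quiver. The inequality needed for this is modeled on the theory of $q$-characters and their $t$-analogs \cite{FM,Nak}.

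The paper is organized as follows. Section \ref{s:back} collects facts on quantum dilogarithms, Hua's formula and Donaldson--Thomas invariants. Section \ref{s:scat} gives a counting rule for quantum scattering diagrams. Section \ref{s:main} constructs the trace and proves the main theorem. Section \ref{s:end} contains two consequences and discusses quivers without loops.

\section{Background}\label{s:back}

\subsection{Quantum dilogarithms}
Let $N$ be a lattice with a basis $e_1,\dots,e_r$ and an integral skew form $\sk{\cdot}{\cdot}$. Let $N^+$ be the monoid generated by the basis. We write $|\gamma|$ for the sum of the coordinates of $\gamma$, and $\beta\le\gamma$ if $\beta$ and $\gamma-\beta$ lie in $N^+$. We work with series $g=\sum_{\gamma\in N^+}g(\gamma)x^\gamma$ over $\QQ((v))$, multiplied by the rule
\[
x^\beta x^\gamma=v^{\sk\beta\gamma}x^{\beta+\gamma}.
\]
Put $\phi_n=\prod_{m=1}^n(1-v^{2m})$. For an integer $k=\varepsilon+2h$ with $\varepsilon\in\{0,1\}$, define
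\[
E_k(\gamma)=\sum_{n\ge0}\frac{v^{\varepsilon n^2+2hn}}{\phi_n}x^{n\gamma}
=\begin{cases}\prod_{m\ge0}(1+v^{k+2m}x^\gamma)&k\text{ odd},\\[2pt]
\prod_{m\ge0}(1-v^{k+2m}x^\gamma)^{-1}&k\text{ even}.\end{cases}
\]
We abbreviate $E=E_1$. With $n=\sk\gamma e$, the $q$-binomial theorem gives
\begin{equation}\label{e:conj}
E(e)x^\gamma E(e)^{-1}=\sum_m\qb nm x^{\gamma+me}\quad(n\ge0),\qquad
E(e)^{-1}x^\gamma E(e)=\sum_m\qb{-n}m x^{\gamma+me}\quad(n\le0).
\end{equation}
Here the Gaussian binomials are normalized to be invariant under $v\mapsto v^{-1}$.

Let $g$ have constant term $1$. If its monomials commute, then $g=\prod_{\gamma,k}E_k(\gamma)^{\Omega_{\gamma,k}}$ for unique $\Omega_{\gamma,k}\in\QQ$ that vanish for each $\gamma$ when $k\ll0$. We call these numbers the \emph{exponents} of $g$.

For any $g$ with constant term $1$ and any linear functional $\theta$, induction on $|\gamma|$ gives a unique factorization
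\[
g=g_{+}\,g_\theta\,g_{-}
\]
into series with constant term $1$ whose other terms satisfy $\theta>0$, $\theta=0$ and $\theta<0$ respectively. In the same way, given a total order on the rays of $N^+$, the series $g$ is uniquely an ordered product of series supported on single rays. If $g$ is supported in a submonoid, then so are all these factors and their exponents.

\subsection{Hua's formula}
Let $C$ be the Cartan matrix of $Q$. Thus $C_{ii}$ is $2$ minus twice the number of loops at $i$, and $-C_{ij}$ is the number of arrows joining $i\ne j$ in either direction. Define a symmetric form on the lattice with basis $I\times\ZZ_{>0}$ by
\[
K\big((i,\ell),(j,\ell')\big)=C_{ij}\min(\ell,\ell').
\]

\begin{thm}[\cite{Hua}; see also {\cite[Section 5]{Moz}}]\label{t:hua}
Let $q=v^{-2}$. In commuting variables $z_i$ we have
\[
Z:=\sum_{m}v^{K(m,m)}\prod_{i,\ell}\frac{(z_i^{\ell})^{m_{i,\ell}}}{\phi_{m_{i,\ell}}}=\prod_{d,t}E_{2-2t}(d)^{a_{d,t}},
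\]
where $m$ runs over the finitely supported functions $I\times\ZZ_{>0}\to\NN$.
\end{thm}

Let $I_1$ be the set of vertices with a loop, and let $I_0=I\setminus I_1$. For $i\in I_1$, replace each $z_i^\ell$ in $Z$ by a new variable $z_{i,\ell}$, and call the result $\widetilde Z$. Its monomials $z^\tau$ are indexed by \emph{types} $\tau$. A type consists of a dimension at each vertex of $I_0$ and a partition at each vertex of $I_1$. It is \emph{looped} if some partition is nonempty.

Only even powers of $v$ occur in $\widetilde Z$, so we can write
\[
\widetilde Z=\prod_{\tau,t}E_{2-2t}(\tau)^{a_{\tau,t}},\qquad A_\tau(q)=\sum_ta_{\tau,t}q^t .
\]
A priori $A_\tau$ is a Laurent series in $q^{-1}$. By Theorem \ref{t:hua}, $A_d$ is the sum of the $A_\tau$ over the types of dimension vector $d$.

\subsection{Quivers with one or two vertices}
A function is in $\SP$ if it counts objects of polynomial size that can be recognized in polynomial time. We call these objects \emph{witnesses}. Throughout, quivers, dimension vectors and bilinear forms are given in unary, and other integers in binary.

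\begin{prop}\label{p:small}
Consider either of the following series:
\begin{enumerate}
\item $\sum_n v^{cn^2}z^n/\phi_n$, for an integer $c\le1$;
\item $g_\theta$, where $r=2$, $\sk{e_1}{e_2}\le0$, $g=E_{k_1}(e_1)E_{k_2}(e_2)$ and $\theta\neq0$.
\end{enumerate}
Its exponents lie in $\NN$, and finitely many are nonzero in each degree. They can be computed in polynomial time.
\end{prop}

\begin{proof}
For a quiver with Euler form $\chi$, put $\sk\beta\gamma=\chi(\gamma,\beta)-\chi(\beta,\gamma)$ and consider $\sum_\gamma v^{\chi(\gamma,\gamma)}x^\gamma/\prod_i\phi_{\gamma_i}$. The positivity theorem for refined Donaldson--Thomas invariants states that, for a generic stability condition, the slope factors of this series have exponents in $\NN$, finitely many for each $\gamma$. See \cite[Theorem 1.8]{DM}, and also \cite{Ef,MR}.

Case (1) is the quiver with one vertex and $1-c$ loops. In case (2) we rescale $x^{e_i}$ by an even power of $v$ so that $k_i\in\{0,1\}$. Then $g$ belongs to the quiver with $1-k_i$ loops at $i$ and $-\sk{e_1}{e_2}$ arrows $2\to1$.

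The coefficients of $g_+,g_\theta,g_-$ at the $O(|\gamma|^2)$ vectors $\beta\le\gamma$ are found recursively from $g=g_+g_\theta g_-$. After multiplication by $\phi_{\beta_1}\phi_{\beta_2}$, the recursion involves only powers of $v$ and Gaussian multinomials. Hence it produces Laurent polynomials of polynomial degree and bit length. In both cases the exponents are then read off from the logarithm, one degree at a time.
\end{proof}

If such an exponent equals $M$, we take $1,\dots,M$ as its witnesses.

\section{Scattering elements}\label{s:scat}

We describe a quantum scattering diagram by its total product, as in Kontsevich and Soibelman \cite{KS}. For $\gamma\ne0$, put $\theta_\gamma=\sk\gamma\cdot$, and let $\In_\gamma(g)$ be the coefficient of $x^\gamma$ in $\log g_{\theta_\gamma}$. Then
\begin{equation}\label{e:tri}
\In_\gamma(g)=g(\gamma)+\big(\text{a combination of products }g(\beta_1)\cdots g(\beta_m)\text{ with }m\ge2,\ \beta_a\neq 0,\ \textstyle\sum\beta_a=\gamma\big).
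\end{equation}
So the values $\In_\gamma(g)$ can be prescribed arbitrarily, and they determine $g$.

\begin{defn}
A \emph{seed} is a lattice with a basis and a skew form as above, together with integers $k_1,\dots,k_r$. Its \emph{scattering element} is the series $S$ with constant term $1$ such that
\[
\sum_\gamma\In_\gamma(S)x^\gamma=\sum_i\log E_{k_i}(e_i).
\]
\end{defn}

Setting some of the $x^{e_i}$ to zero in $S$ gives the scattering element of the seed formed by the other basis vectors.

\begin{lemma}\label{l:add}
The coefficient of $x^\gamma$ in $\log h$ is additive on products of series $h$ supported in $\ker\theta_\gamma$. Consequently, for $\gamma\notin\QQ e$,
\[
\In_\gamma(E_k(e)g)=\In_\gamma(g)\ \text{ if }\sk\gamma e\ge0,\qquad
\In_\gamma(gE_k(e))=\In_\gamma(g)\ \text{ if }\sk\gamma e\le0 .
\]
\end{lemma}

\begin{proof}
If $\beta+\beta'=\gamma$ and $\theta_\gamma(\beta)=0$, then $x^\beta$ and $x^{\beta'}$ commute. So no commutator in the Baker--Campbell--Hausdorff formula contributes to $x^\gamma$. For the consequence, note that the extra factor does not change $g_{\theta_\gamma}$ if $\sk\gamma e\ne0$, and multiplies it by $E_k(e)$ otherwise.
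\end{proof}

\begin{lemma}\label{l:acyc}
If $\sk{e_i}{e_j}\le0$ for all $i<j$, then $S=E_{k_1}(e_1)\cdots E_{k_r}(e_r)$.
\end{lemma}

\begin{proof}
It suffices to show that $\In_\gamma$ of the product vanishes when $r\ge2$ and $\gamma$ has full support. Since $\sk\gamma{e_1}\ge0$, Lemma \ref{l:add} lets us delete the first factor. What remains does not involve $e_1$.
\end{proof}

\subsection{Mutation}
The results of this subsection are versions of known facts \cite{Ke,GHKK,Mou,DM}. We prove them in the form that we need. Assume that all $k_i=1$. \emph{Mutation} at a basis vector $e$ replaces $e$ by $-e$, and every other $e_i$ by $e_i+[\sk e{e_i}]_+e$, where $[a]_+=\max(a,0)$. Write $\gamma_e$ for the $e$-coordinate of $\gamma$, and define submonoids of $N^+$ by
\[
M_+=\Big\{\gamma_e\le\sum_i\gamma_i[\sk e{e_i}]_+\Big\},\qquad
M_-=\Big\{\gamma_e\le\sum_i\gamma_i[\sk{e_i}e]_+\Big\}.
\]

\begin{prop}\label{p:mut}
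The series $L=E(e)^{-1}S$ is supported in $M_+$, and $R=SE(e)^{-1}$ is supported in $M_-$. The scattering element of the mutated seed is $LE(-e)$.
\end{prop}

\begin{proof}
Both $L$ and $R$ restrict to $1$ on $\NN e$. We treat the other lines $\gamma+\ZZ e$ by induction on $|\gamma|-\gamma_e$. The number $n=\sk\gamma e$ is constant on a line, and the bound defining $M_-$ exceeds the bound defining $M_+$ by $n$.

Suppose $n\ge0$. By Lemma \ref{l:add} we have $\In_\gamma(L)=\In_\gamma(S)$, which vanishes for $\gamma\notin M_+$. By \eqref{e:tri} and induction, $L$ is supported in $M_+$ on this line. Then \eqref{e:conj} shows that $R=E(e)LE(e)^{-1}$ is supported in $M_-$ on it. For $n<0$, exchange the roles of $L$ and $R$.

Let $\pi(\gamma)=\gamma-\sk\gamma e e$. This map preserves the skew form, and both $M_+$ and $\pi(M_-)$ lie in the monoid of the mutated basis. Apply \eqref{e:conj} to $L$ on the lines with $n\ge0$ and to $R$ on the others. The symmetry of the binomials gives
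\[
S':=LE(-e)=E(-e)\,\pi(R).
\]
For $\gamma\notin\ZZ e$, Lemma \ref{l:add} now shows that $\In_\gamma(S')=\In_\gamma(S)$ if $n\ge0$, and that $\In_\gamma(S')=\In_{\pi^{-1}\gamma}(S)$ if $n<0$. Here $\In_\gamma(S)=0$ outside $N^+$. These are the values prescribed by the mutated seed.
\end{proof}

\begin{cor}\label{c:green}
Suppose that one can mutate successively at $c_1,\dots,c_m\in N^+$, and that the final basis lies in $-N^+$. Then $S=E(c_1)\cdots E(c_m)$.
\end{cor}

\begin{proof}
Let $S^{(a)}$ be the scattering element after $a$ mutations. Factor it using the functional $|\cdot|$ of the original basis. Proposition \ref{p:mut} gives $S^{(a-1)}_+=E(c_a)S^{(a)}_+$. Finally, $S^{(0)}_+=S$ and $S^{(m)}_+=1$.
\end{proof}

\subsection{Counting the exponents}
We now allow arbitrary $k_i$. A functional $\theta$ is \emph{$\gamma$-generic} if the $\beta\le\gamma$ with $\theta(\beta)=0$ are exactly those proportional to $\gamma$. Modulo the monomials $x^\beta$ with $\beta\not\le\gamma$, the series $S_\theta$ is then supported on one ray. We denote its exponents at $\gamma$ by $\Omega_{\gamma,k}(\theta)$. They depend only on the signs of $\theta(\beta)$ for $\beta\le\gamma$.

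We will perturb functionals using
\[
\eta_\gamma(\delta)=\sum_i H^{r-i}\big(|\gamma|\delta_i-|\delta|\gamma_i\big).
\]
If $\delta$ lies in a given bounded set and $H$ is large, then $\eta_\gamma(\delta)$ has the sign of the first nonzero term. In particular it vanishes only when $\delta\in\QQ\gamma$. Whenever an integer is called large below, we fix a sufficient value of polynomial bit length, determined by the data at hand.

Positivity in the next theorem is due to Davison and Mandel \cite{DM}. To obtain witnesses we follow the attractor flow, as in \cite{AP,AB}, but keep all multiplicities integral.

\begin{thm}\label{t:flow}
The numbers $\Omega_{\gamma,k}(\theta)$ lie in $\NN$, and for given $\gamma$ finitely many are nonzero. As a function of the seed, $\gamma$, $k$ and an integral $\gamma$-generic $\theta$, they are in $\SP$.
\end{thm}

\begin{proof}
We use induction on $n=|\gamma|$, for all seeds at once. We may assume that $\gamma$ has full support, and we discard the monomials $x^\beta$ with $\beta\not\le\gamma$. If $r=1$, the only nonzero exponent is $\Omega_{e_1,k_1}=1$. If $r=2$, we use Lemma \ref{l:acyc} and Proposition \ref{p:small}. So let $r\ge3$.

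Let $\kappa\geq1$ bound the entries of the skew form. Replace $\theta$ by $M\theta+\eta_\gamma$ with $M$ large. We may then assume that $\theta(\delta)\ne0$ for all $\delta\in N\setminus\QQ\gamma$ with entries of size at most $2n^3\kappa$. Put $\theta^\lambda=\theta+\lambda\theta_\gamma$, and call $\lambda>0$ \emph{critical} if $\theta^\lambda$ is not $\gamma$-generic.

For large $\lambda$ we have $S_{\theta^\lambda}=(S_{\theta_\gamma})_{\theta^\lambda}$. By Lemma \ref{l:add}, the logarithm of this series has coefficient $\In_\beta(S)=0$ at each $\beta$ on the ray of $\gamma$. So $\Omega_{\gamma,k}(\theta)$ is the sum of the amounts by which $\Omega_{\gamma,k}(\theta^\lambda)$ drops at the critical values.

Fix a critical $\lambda$. Suppose that $\beta,\beta'\le\gamma$ lie in $\ker\theta^\lambda$ and are not proportional to $\gamma$. Then $\sk\gamma\beta\ne0$, and $\theta$ vanishes on $\sk\gamma{\beta'}\beta-\sk\gamma\beta\beta'$. Hence this vector is proportional to $\gamma$. It follows that $h=S_{\theta^\lambda}$ is supported in a plane on which the skew form is nondegenerate.

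Factor $h$ along the rays of this plane, putting $\beta$ before $\beta'$ when $\sk\beta{\beta'}<0$. The factor on the ray of $\beta$ is $h_{\theta_\beta}$, so its exponents at $\beta$ are
\begin{equation}\label{e:child}
\Omega_{\beta,k'}(M\theta^\lambda+\theta_\beta),
\end{equation}
where $M$ is a large multiple of the denominator of $\lambda$. For $\beta=\gamma$ these are the exponents just after $\lambda$, and the corresponding factors are central in our truncation. The exponents just before $\lambda$ are those of $h_{-\theta_\gamma}$. Thus the drop is the exponent at $(\gamma,k)$ of $h^\circ_{-\theta_\gamma}$, where $h^\circ$ is the product of the factors $E_{k'}(\beta)$ with $\beta<\gamma$.

By induction, these factors are indexed by finitely many triples $(\beta,k',w)$, where $w$ is a witness for \eqref{e:child}. Form a new seed with one basis vector for each triple, carrying the integer $k'$. Pull back the skew form along the map $\varphi\colon(\beta,k',w)\mapsto\beta$. By Lemma \ref{l:acyc}, $\varphi$ sends the new scattering element $S'$ to $h^\circ$. It therefore sends $S'_\psi$ to $h^\circ_{-\theta_\gamma}$, where $\psi=-\theta_\gamma\circ\varphi$. The monomials of $S'_\psi$ commute, so perturbing $\psi$ only sorts its factors. Hence the drop equals
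\begin{equation}\label{e:drop}
\sum_{\bn\,:\,\varphi(\bn)=\gamma}\Omega'_{\bn,k}(M\psi+\eta_{\bn}),
\end{equation}
where each term is computed in the part of the new seed that supports $\bn$. We have $2\le|\bn|<n$, because $|\bn|=n$ would put all of $e_1,\dots,e_r$ in a plane. Induction now gives positivity and finiteness.

If all triples in $\bn$ lie on the ray of $\gamma$, they commute, and the term in \eqref{e:drop} is zero. Otherwise $\bn$ determines $\lambda$. So we may define a witness to be a multiset $\bn$ of triples as above, written in sorted order, together with a witness for its term in \eqref{e:drop}.

This makes a witness into a tree of smaller instances. At a node of size $n$ we have
\[
(|\bn|-1)+\sum_{(\beta,k',w)}\bn_{(\beta,k',w)}\,(|\beta|-1)=n-1,
\]
and at least two children have size greater than $1$. So the tree has at most $2n^2$ nodes. Every basis vector of every instance represents a vector $\beta\le\gamma$ of the original lattice, so all skew forms have entries of size at most $n^2\kappa$. At a leaf, $|k-\sum\gamma_ik_i|$ is polynomially bounded, and the displayed identity shows that the bound at a node is at most $n-1$ times as large. The bit lengths of the functionals grow by a polynomial amount at each level. Thus a witness has polynomial size and can be checked in polynomial time.
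\end{proof}

\section{A positive rule for Kac polynomials}\label{s:main}

\begin{thm}\label{t:main}
Let $Q$ be any quiver.
\begin{enumerate}
\item For every looped type $\tau$ we have $A_\tau(q)\in\NN[q]$, and $(Q,\tau,t)\mapsto a_{\tau,t}$ is in $\SP$.
\item On dimension vectors $d$ whose support contains a vertex with a loop, $(Q,d,t)\mapsto a_{d,t}$ is in $\SP$.
\end{enumerate}
\end{thm}

The rule itself is formula \eqref{e:rule} below.

\begin{example}\label{x:run}
Let $Q$ have a vertex with one loop, joined by two arrows to a vertex without loops. The vector $d=(2,2)$ has two types, given by the partitions $(1,1)$ and $(2)$ at the first vertex. Their polynomials are $q^5+q^4+2q^3+q^2$ and $q^3+q^2+q$. So $A_d(q)=q^5+q^4+3q^3+2q^2+q$.
\end{example}

Let $Z_0$ be the result of setting all $z_{i,\ell}$ to zero in $\widetilde Z$. We will construct a bilinear form $B$, a trace $\tr$ and a series $U$, and prove the following statements.
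\begin{enumerate}
\item $\widetilde Z=Z_0\cdot\tr U$ up to any prescribed degree (Proposition \ref{p:rot}).
\item $U$ is an ordered product of factors $E_k(\gamma)$ indexed by witnesses (Corollary \ref{c:U}).
\item $B$ is nonpositive on the vectors $\gamma$ that occur (Proposition \ref{p:sign}).
\item The trace of such a product has exponents in $\SP$ (Lemma \ref{l:unlink}).
\end{enumerate}

\subsection{The twisted trace}
Fix $D\ge1$ and a total order on $I_0$. Consider the lattice with basis
\[
e_{j,p}\quad(j\in I_0,\ p\in\ZZ),\qquad b=(i,\ell)\quad(i\in I_1,\ 1\le\ell\le D).
\]
Put $\deg e_{j,p}=1$ and $\deg(i,\ell)=\ell$. The sign $\equiv$ denotes equality in degrees at most $D$. For $b=(i,\ell)$, let $J_b$ be the interval of $\ell$ integers whose center is $0$ or $\frac12$. We call $p$ the \emph{position} of $e_{j,p}$, and we call the elements of $J_b$ the positions of $b$.

\begin{defn}
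The bilinear form $B$ takes the following values on basis vectors, and is zero on all other pairs:
\begin{align*}
B(e_{j,p},e_{j,p})=B(e_{j,p+1},e_{j,p})&=1,\\
B(e_{j,p},e_{j',p})=B(e_{j',p+1},e_{j,p})&=C_{jj'}&&\text{for }j<j',\\
B(e_{j,p},b)=B(b,e_{j,p-1})&=C_{ji}&&\text{for }b=(i,\ell),\ p\in J_b,\\
B(b,b')&=K(b,b')-\delta_{b,b'}.
\end{align*}
The skew form is $\sk\beta\gamma=B(\beta,\gamma)-B(\gamma,\beta)$. The \emph{trace} is the linear map
\[
\tr x^\gamma=v^{B(\gamma,\gamma)}z^{\tau(\gamma)},
\]
where $e_{j,p}$ contributes $z_j$ to $z^{\tau(\gamma)}$, and $(i,\ell)$ contributes $z_{i,\ell}$.
\end{defn}

Since $C_{ii}\le0$ for $i\in I_1$, we have $B(b,\gamma)\le0$ whenever $\gamma$ has nonnegative coordinates. This is the only use that we make of the loops.

Let $\sigma(e_{j,p})=e_{j,p+1}$. The definition gives
\begin{equation}\label{e:serre}
B(\gamma,e_{j,p})=B(e_{j,p+1},\gamma),\qquad \tr(x^\beta x^\gamma)=v^{2B(\beta,\gamma)}\tr x^\beta\,\tr x^\gamma .
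\end{equation}
Hence $\tr(fh)=\tr(\sigma(h)f)$ whenever $h$ involves only the $e_{j,p}$.

For a symmetric integer matrix $G$, put
\[
\mathcal N_G(y)=\sum_{\bn}v^{\bn^TG\bn}\prod_a y_a^{n_a}/\phi_{n_a}.
\]
Writing $k_a=\varepsilon_a+2h_a$, we obtain from \eqref{e:serre} that
\begin{equation}\label{e:nahm}
\begin{gathered}
\tr\big(E_{k_1}(\gamma_1)E_{k_2}(\gamma_2)\cdots\big)=\mathcal N_G(y),\qquad y_a=v^{2h_a}z^{\tau(\gamma_a)},\\
G_{aa}=\varepsilon_a+B(\gamma_a,\gamma_a),\qquad G_{ac}=B(\gamma_a,\gamma_c)\quad(a<c).
\end{gathered}
\end{equation}

A \emph{string} is a vector $s=\sum_{p\in J}e_{j,p}$, where $J$ is a nonempty finite interval. Its length and center are those of $J$. We order strings by decreasing center, then by increasing vertex $j$, then by increasing length. Products over strings are always taken in this order.

Let $s$ and $s'$ be strings at $j$ and $j'$, with intervals $J$ and $J'$, and let $b=(i,\ell)$. Then
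\begin{equation}\label{e:overlap}
B(s,s')=\begin{cases}|J\cap J'|+|J\cap(J'+1)|&j=j',\\ C_{jj'}\,|J\cap J'|&j<j',\\ C_{jj'}\,|J\cap(J'+1)|&j>j',\end{cases}
\qquad B(s,b)=C_{ji}\,|J\cap J_b| .
\end{equation}
The overlap of two intervals of given lengths is a weakly decreasing function of the distance between their centers. It equals the smaller length if this distance is at most $\frac12$, and also if the distance is $1$ and the lengths differ.

\begin{defn}
Let $Y=\prod_bE(b)$; its factors commute. Let $P$ be the product of $E(s)$ over the strings of length at most $D$ with center $0$ or $\frac12$. Let $g$ and $g'$ be the products of $E(s)$ over the strings contained in $[-D,D]$ with center $\ge0$ and $<0$ respectively. Put
\[
U=gYg^{-1}.
\]
\end{defn}

\begin{prop}\label{p:rot}
We have $\widetilde Z\equiv Z_0\cdot\tr U$.
\end{prop}

\begin{proof}
The product $P$ has one string for each $j\in I_0$ and each length $\ell\le D$. For such a string, $1+B(s,s)=2\ell$. Likewise $1+B(b,b)=K(b,b)$. By \eqref{e:overlap}, $B$ agrees with $K$ on any two distinct factors of $PY$ taken in order. So \eqref{e:nahm} gives $\tr(PY)\equiv\widetilde Z$ and $\tr P\equiv Z_0$.

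Now we rotate. Put $P_n=\sigma^n(P)$, $Y_0=Y$ and $Y_{n+1}=P_nY_nP_n^{-1}$. Then
\[
\tr(P_nY_n)=\tr(Y_{n+1}P_n)=\tr(P_{n+1}Y_{n+1}),
\]
so $\widetilde Z\equiv\tr(P_nY_n)$ for all $n$.

Call $\gamma$ \emph{confined} if all its positions are at most $\deg\gamma$. The monomials of $Y$ are confined. For a string $s$ at $j$ with interval $[p,p']$, we have
\begin{equation}\label{e:ends}
\sk s\gamma=B(e_{j,p}-e_{j,p'+1},\gamma).
\end{equation}
If $\gamma$ is confined and this number is nonzero, then $p\le\deg\gamma+1$, and so $p'\le\deg(\gamma+s)$. Hence conjugation by $E(s)$ preserves series of confined monomials. In degrees at most $D$ it acts trivially on them if $p'>D$, and also if $s$ has length greater than $D$.

It follows that $Y_n\equiv U$ for $n>D$. For $n=2D+2$, all positions in $P_n$ are at least $D+2$. So $B$ vanishes between the monomials of $P_n$ and the monomials of $U$ of degree at most $D$. By \eqref{e:serre}, $\tr(P_nY_n)\equiv\tr P\cdot\tr U$.
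\end{proof}

\subsection{The factors of $U$}
From now on, $N$ is the sublattice spanned by the $b$ and by the $e_{j,p}$ with $|p|\le D$. We list the $b$ first. We make $N$ a seed by giving every basis vector the integer $1$, and we let $S$ be its scattering element.

\begin{prop}\label{p:green}
We have $S=gYg'$.
\end{prop}

\begin{proof}
By Corollary \ref{c:green}, it suffices to show that we can mutate at the factors of $gYg'$ in order, ending at the negative of the original basis. Split the basis into blocks, with one block for each $j\in I_0$ and one for each $b$.

First consider the block of $j$ alone. Put $n=2D+1$ and $f_a=e_{j,a-D}$. For $0\le a<c\le n$, put $\rho_{a,c}=f_a+\dots+f_{c-1}$. The center of this string increases with $a+c$. We claim that, once all strings with $a+c>m$ have been used, the basis is
\[
\{\rho_{a,c}\}_{a+c=m}\ \cup\ \{-\rho_{a,c}\}_{a+c=m+1}\ \cup\ \{f_a\}_{a<m-n}\ \cup\ \{-f_a\}_{a>m}.
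\]
For $m=2n-1$ this is the original basis, and for $m=0$ it is its negative.

Let $a+c=m$. By \eqref{e:ends}, the functional $\sk{\rho_{a,c}}\cdot$ equals $1$ on $-\rho_{a+1,c}$, on $-\rho_{a,c+1}$, and on $f_{a-1}$ when $c=n$, whenever these vectors exist. It vanishes on the rest of the displayed basis. So the mutations with $a+c=m$ can all be performed, and their effects add up. They have the following results:
\begin{itemize}
\item for $a+c=m+1$ and $a\ge1$, the vector $-\rho_{a,c}$ becomes $\rho_{a-1,c-1}$;
\item the vector $-\rho_{0,m+1}$ becomes $-f_m$;
\item the vector $f_{m-n-1}$ becomes $\rho_{m-n-1,n}$.
\end{itemize}
This is the claimed basis for $m-1$. Note that each displayed basis consists of strings not yet used and negatives of strings already used. The analogous statement for the block of $b$ is clear.

Next let $s$ precede $s'$ among the factors of $gYg'$, and suppose that they lie in different blocks. We claim that $\sk s{s'}\le0$. If $s$ is a string, then $\sk s{s'}=B(s,s')-B(\sigma s,s')$. The center of $J$ exceeds the center of the other interval in \eqref{e:overlap} by at least $-\frac12$. So shifting $J$ to the right cannot increase the overlap, and the claim follows because the relevant entry of $C$ is nonpositive. If $s=b$ and $s'$ is a string, then $s'$ has center at most $-\frac12$. Shifting it to the right cannot decrease its overlap with $J_b$, so $\sk{s'}b\ge0$. Finally $\sk b{b'}=0$.

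Consequently, when we mutate at $s$, every current basis vector $e$ of another block satisfies $\sk se\le0$ and is unchanged. So the blocks evolve independently.
\end{proof}

\begin{cor}\label{c:U}
Order the rays of $N^+$ by lexicographically decreasing $\gamma/|\gamma|$. Then $U$ is the ordered product of the series $E_k(\gamma)^{\Omega_{\gamma,k}(\eta_\gamma)}$ over all $k$ and all $\gamma$ that involve some $b$.
\end{cor}

\begin{proof}
Factor $S$ along rays in this order. The sign of $\eta_\gamma(\beta)$ compares the rays of $\beta$ and $\gamma$, so the exponents are $\Omega_{\gamma,k}(\eta_\gamma)$. The rays that involve no $b$ come last. Setting all $x^b$ to zero shows that their product is $gg'$. The product of the others is $S(gg')^{-1}=U$.
\end{proof}

\subsection{The sign of $B$}
Put $F_b=gx^bg^{-1}$. The part of $U$ that is linear in the $x^b$ equals $\frac v{1-v^2}\sum_bF_b$. By Corollary \ref{c:U} and Theorem \ref{t:flow}, the coefficients of $F_b$ lie in $\NN[v^{\pm1}]$. In particular, setting $v=1$ does not change its support $\Sigma_b$.

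For $j\in I_0$, put
\[
u_{j,p}(\gamma)=-B(e_{j,p},\gamma),
\]
and call $\gamma\in N$ \emph{$j$-dominant} if $u_{j,p}(\gamma)\ge0$ for all $p$. A \emph{$j$-move} replaces a $j$-dominant $\delta$ by $\delta+\sum_{|p|\le D}m_pe_{j,p}$, where $0\le m_p\le u_{j,p}(\delta)$. The next lemma is the analogue of the description of the kernel of a screening operator in \cite{FM}.

\begin{lemma}\label{l:moves}
For each $j\in I_0$, every element of $\Sigma_b$ is obtained from a $j$-dominant element of $\Sigma_b$ by a finite sequence of $j$-moves.
\end{lemma}

\begin{proof}
Write $u_p=u_{j,p}$. We first record three facts.

(a) No element of $\Sigma_b$ has a position equal to $-D$. Indeed, the only strings of $g$ containing $-D$ have interval $[-D,D]$. The strings of center $0$ act first. The shorter ones produce only $e$'s with positions in $[1-D,D-1]$, and $J_b\subset[1-D,D]$. So by \eqref{e:ends}, the strings with interval $[-D,D]$ act trivially.

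(b) The set $\Sigma_b$ meets each coset $\Gamma$ of $\bigoplus_p\ZZ e_{j,p}$ in a finite set. To see this, let $e=e_{j,p}$. Both $S$ and $gg'$ are scattering elements, and $U=S(gg')^{-1}$. By Proposition \ref{p:mut}, $U$ is supported in $M_-$ and $E(e)^{-1}UE(e)$ is supported in $M_+$. On $\Gamma$, the first condition bounds the $e_{j,p}$-coordinate by the $e_{j,p+1}$-coordinate plus a constant. Now use descending induction on $p$.

(c) Consider a line $\gamma+\ZZ e$ with $e=e_{j,p}$, on which $n=\sk\gamma e=u_p(\gamma)-u_{p+1}(\gamma)$ is positive. Then the restriction of $F_b|_{v=1}$ to this line is divisible by $(1+x^e)^n$. This follows from \eqref{e:conj}, because $E(e)^{-1}F_bE(e)$ has finitely many terms on the line, with coefficients in $\ZZ[v^{\pm1}]$.

Now fix $\Gamma$. Take indeterminates $X_p$, and put
\[
y_p=X_{p-1}/X_p,\qquad T_p=y_p+y_{p+1}^{-1}=(X_{p-1}+X_{p+1})/X_p .
\]
Encode $\gamma\in\Gamma$ by the monomial $\prod_py_p^{u_p(\gamma)}$. Adding $e_{j,p}$ multiplies this monomial by $y_p^{-1}y_{p+1}^{-1}=X_{p+1}/X_{p-1}$, so the encoding is injective. By (a) and (b), the restriction of $F_b|_{v=1}$ to $\Gamma$ becomes a Laurent polynomial $f$ in $y_{1-D},\dots,y_{D+1}$.

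Call a rational function \emph{regular at $p$} if it has no pole along $X_p=0$ once $T_p$ is used as a coordinate in place of $X_{p-1}$. The monomials on a line as in (c) contain $X_p^{-n}$, and $1+X_{p+1}/X_{p-1}=T_pX_p/X_{p-1}$. So $f$ is regular at every $p\in[-D,D]$.

We claim that a Laurent polynomial $f$ in $y_m,\dots,y_{D+1}$ which is regular at $m-1,\dots,D$ is a polynomial in $T_m,\dots,T_D,y_{D+1}$. Since $f$ does not involve $X_{m-2}$, regularity at $m-1$ says that $f$ is a polynomial in $y_m$. This settles the case $m=D+1$. For $m\le D$, substitute $y_m=T_m-y_{m+1}^{-1}$ to get $f=\sum_aT_m^af_a$, where the $f_a$ are Laurent polynomials in $y_{m+1},\dots,y_{D+1}$. In the test for regularity at any $p\ge m$, we may use $T_m$ as a coordinate in place of $X_{m-1}$, and the $f_a$ do not depend on it. So every $f_a$ is regular at $m,\dots,D$, and the claim follows by descending induction.

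Each monomial in the $T_p$ and $y_{D+1}$ expands within a single coset of the group generated by the $y_py_{p+1}$. Keeping those that belong to $\Gamma$, we obtain a finite expansion
\[
F_b|_{v=1,\,\Gamma}=\sum_\delta c_\delta\,x^\delta\prod_{|p|\le D}(1+x^{e_{j,p}})^{u_p(\delta)}
\]
over $j$-dominant vectors $\delta\in\Gamma$, with $c_\delta\ne0$. Every element of $\Sigma_b\cap\Gamma$ is obtained from one of these $\delta$ by a $j$-move. If $\delta\notin\Sigma_b$, then $x^\delta$ cancels, so $\delta$ is obtained by a $j$-move from a smaller vector in the expansion. Repeating this, we reach $\Sigma_b$.
\end{proof}

\begin{prop}\label{p:sign}
If $E_k(\gamma)$ and $E_{k'}(\gamma')$ occur in Corollary \ref{c:U}, then $B(\gamma,\gamma')\le0$.
\end{prop}

\begin{proof}
The series $U$ is a product of power series in the $F_b$. So $\gamma$ and $\gamma'$ lie in the monoid generated by the sets $\Sigma_b$. By bilinearity, we may assume that $\gamma\in\Sigma_b$ and $\gamma'\in\Sigma_{b'}$. We use induction on $|\gamma|+|\gamma'|$.

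If $\gamma'$ is $j$-dominant for every $j$, then both terms of
\[
B(\gamma,\gamma')=B(b,\gamma')+B(\gamma-b,\gamma')
\]
are nonpositive. Otherwise choose $j$ for which $\gamma'$ is not dominant. By Lemma \ref{l:moves}, the pair $(\gamma,\gamma')$ is obtained by $j$-moves from a smaller pair in $\Sigma_b\times\Sigma_{b'}$. Adding trivial moves at the start, we may take the two sequences of moves to have the same length.

It remains to see that simultaneous moves cannot increase $B$. Apply moves $(m_p)$ and $(m'_p)$ to $j$-dominant vectors $\delta$ and $\delta'$. By \eqref{e:serre}, the value $B(\delta,\delta')$ changes by
\[
-\sum_pm_p\big(u_{j,p}(\delta')-m'_p\big)-\sum_pm'_p\big(u_{j,p+1}(\delta)-m_{p+1}\big)\le0. \qedhere
\]
\end{proof}

\subsection{Unlinking}
Call a symmetric integer matrix $G$ \emph{admissible} if $G_{aa}\le1$ and $G_{ac}\le0$ for $a\ne c$. Let $\Delta_{\bn,k}(G)$ be the exponents of $\mathcal N_G$. The next proof uses the unlinking move of Ekholm, Kucharski and Longhi \cite{EKL}, iterated as in \cite{JKLNS}.

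\begin{lemma}\label{l:unlink}
For admissible $G$, the numbers $\Delta_{\bn,k}(G)$ lie in $\NN$ and are in $\SP$.
\end{lemma}

\begin{proof}
We may restrict $G$ to the support of $\bn$. If one index remains, use Proposition \ref{p:small}. If several remain and $G$ is diagonal, then $\mathcal N_G$ is a product of series in single variables, and $\Delta_{\bn,k}=0$.

Otherwise choose the first pair $a<c$ with $G_{ac}<0$, and apply the identity
\[
\frac1{\phi_{n_a}\phi_{n_c}}=\sum_{m=0}^{\min(n_a,n_c)}\frac{v^{2(n_a-m)(n_c-m)}}{\phi_{n_a-m}\,\phi_{n_c-m}\,\phi_m}.
\]
It gives $\mathcal N_G=\mathcal N_{G'}$, where $G'$ has a new index $*$ with $y_*=y_ay_c$. The entries that are new or changed are
\begin{gather*}
G'_{ac}=G_{ac}+1,\qquad G'_{**}=G_{aa}+2G_{ac}+G_{cc},\\
G'_{*i}=G_{ai}+G_{ci}\quad\text{for each old index } i.
\end{gather*}
Since $G_{ac}\le-1$, the matrix $G'$ is admissible. We get $\Delta_{\bn,k}(G)=\sum_m\Delta_{\bn',k}(G')$, where $\bn'$ is obtained from $\bn$ by lowering $n_a$ and $n_c$ by $m$ and setting $n'_*=m$.

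A witness records the successive choices of $m$, followed by a witness for the final series in one variable. The nonnegative integer $|\bn|^2-\bn^TG\bn$ strictly decreases at each step, and it bounds $1-G_{ac}$ on the support of $\bn$. So the number of steps and all matrix entries are polynomially bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\tau$ be a looped type, and let $D$ be its total dimension. Consider the triples $(\gamma,k,w)$ in which $\gamma$ involves some $b$, $\deg\gamma\le D$, and $w$ is a witness for $\Omega_{\gamma,k}(\eta_\gamma)$. List them as $(\gamma_a,k_a,w_a)$ in the order of Corollary \ref{c:U}, breaking ties lexicographically. Let $G$ and $h_a$ be as in \eqref{e:nahm}.

By Proposition \ref{p:rot} and Corollary \ref{c:U}, we have $\widetilde Z\equiv Z_0\cdot\mathcal N_G(y)$ with $y_a=v^{2h_a}z^{\tau(\gamma_a)}$. The series $Z_0$ has no exponents at looped types. Comparing exponents gives
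\begin{equation}\label{e:rule}
a_{\tau,t}=\sum_{\bn\,:\,\sum_an_a\tau(\gamma_a)=\tau}\Delta_{\bn,\;2-2t-2\sum_an_ah_a}(G).
\end{equation}
By Proposition \ref{p:sign}, the matrix $G$ is admissible. So every term lies in $\NN$ by Lemma \ref{l:unlink}.

A witness for $a_{\tau,t}$ is a multiset $\bn$ of triples of total type $\tau$, together with a witness for its term in \eqref{e:rule}. The list of all triples may be exponentially long. However, $\bn$ contains at most $D$ of them, and only the corresponding submatrix of $G$ is needed. The seed has rank at most $(2D+1)|I|$, and the entries of $B$ and $G$ are polynomially bounded. By Theorem \ref{t:flow} and Lemma \ref{l:unlink}, the witness has polynomial size and can be checked in polynomial time.

If the support of $d$ meets $I_1$, then all types of dimension vector $d$ are looped. Their series $A_\tau$ have nonnegative coefficients and add up to the polynomial $A_d$, so they are polynomials. A witness for $a_{d,t}$ is such a type $\tau$ together with a witness for $a_{\tau,t}$.
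\end{proof}

\begin{example}
We apply \eqref{e:rule} to the partition $(1,1)$ in Example \ref{x:run}. Let $b=(i,1)$ and $e=e_{j,0}$. Then $B(b,b)=-1$, $B(e,e)=1$, $B(e,b)=-2$ and $B(b,e)=0$. The relevant factors of $U$ are
\[
E_1(b),\qquad E_0(b+e),\qquad E_2(b+e),\qquad E_1(b+2e).
\]
The first and last together contribute $q^2$. The second taken twice contributes $q^5$, and the third taken twice contributes $q^3$. The second and third together contribute $q^4+q^3$. The total is $q^5+q^4+2q^3+q^2$.
\end{example}

\section{Consequences and quivers without loops}\label{s:end}

\begin{cor}
The function in Theorem \ref{t:main}(2) is $\SP$-complete under Turing reductions.
\end{cor}

\begin{proof}
Add one loop to a connected graph with Tutte polynomial $T$, and take $d=(1,\dots,1)$. Then $A_d(q)=q\,T(1,q)$, see \cite{AMR}. Computing $T(1,2)$ is $\SP$-hard \cite{JVW}.
\end{proof}

For an arbitrary quiver, with or without loops, we obtain a rule for the following product.

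\begin{cor}
For any quiver $Q$ and any $w\in\NN^I$ given in unary, the coefficients in $q$ and $z$ of
\[
\prod_{d,t}\ \prod_{m=0}^{w\cdot d-1}\big(1-q^{t+m}z^d\big)^{-a_{d,t}}
\]
are in $\SP$.
\end{cor}

\begin{proof}
By Theorem \ref{t:hua}, the product equals $Z(q^wz)/Z(z)$, where $q^wz=(q^{w_i}z_i)_i$. Add a vertex $\infty$ with one loop and $w_i$ arrows to each $i$. In degrees at most $\ell$ in $z$, the terms of the new Hua series that have partition $(\ell)$ at $\infty$ add up to $z_{\infty,\ell}\,Z(q^wz)/(1-v^2)$. So in those degrees $q\,Z(q^wz)/Z(z)$ is the generating function of the $A_\tau$ with partition $(\ell)$ at $\infty$. Now apply Theorem \ref{t:main}(1).
\end{proof}

Our argument does not give a rule for $a_{d,t}$ itself when the support of $d$ has no loop. One can still place a loop-free vertex in $I_1$, and Proposition \ref{p:rot} and Corollary \ref{c:U} remain valid. But then $B(b,b)>0$, the matrix $G$ is not admissible, and \eqref{e:rule} has negative terms. We expect that the hypothesis can be removed.

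\begin{conj}
The function $(Q,d,t)\mapsto a_{d,t}$ is in $\SP$ for all quivers and all dimension vectors.
\end{conj}

\end{document}
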